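\documentclass[11pt,a4paper]{amsart}
\usepackage{mathptmx,amssymb}
\DeclareMathOperator{\led}{led}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\mbf}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{prob*}{Problem}

\begin{document}
\title{The Minimum Reversal Ratio of a Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The reversal ratio $RR(\mbf{P})$ of a finite poset $\mbf{P}$ is the
  largest proportion of its incomparable pairs that two linear
  extensions can place in opposite orders. Brightwell and Keller
  constructed $n$-element posets with $RR(\mbf{P})\le 27/\log n$ and
  asked for a slowly decaying lower bound. We prove that every poset of
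  dimension at most $d$ has $RR(\mbf{P})\ge(1-o(1))/\log d$, and that
  the constant $1$ is best possible. The minimum reversal ratio of an
  $n$-element poset is therefore of order $1/\log n$; we show that it
  lies between $(1-o(1))/\log n$ and $2.9/\log n$ for large $n$. We also
  show that the infimum over posets of width three is $2/3$, which
  disproves a conjecture of Brightwell and Keller.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mbf{P}=(X,P)$ be a finite poset. Two linear extensions $L$ and $M$
of $\mbf{P}$ \emph{reverse} a pair of elements if they order it
differently, and $\dist(L,M)$ is the number of unordered pairs that they
reverse. The largest value of $\dist(L,M)$ is the \emph{linear extension
diameter} $\led(\mbf{P})$ of Felsner and Reuter~\cite{FR}. It cannot
exceed the number $\inc(\mbf{P})$ of unordered incomparable pairs. When
$\mbf{P}$ is not a chain, Brightwell and Keller~\cite{BK} call
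\[
RR(\mbf{P})=\led(\mbf{P})/\inc(\mbf{P})
\]
its \emph{reversal ratio}. Following them, we write $DRR(d)$ and $WRR(w)$
for the infimum of $RR(\mbf{P})$ over posets of dimension at most $d$ and
of width at most $w$, respectively. We write $NRR(n)$ for the minimum over
posets with at most $n$ elements. Since dimension is at most width,
\begin{equation}\label{eq:compare}
DRR(n)\le WRR(n)\le NRR(n).
\end{equation}

The main result of~\cite{BK}, obtained by stacking bipartite expanders, is
that there are arbitrarily large $n$-element posets with reversal ratio at
most $27/\log n$. (Logarithms are natural unless a base is shown.)
Brightwell and Keller asked whether the reversal ratio is bounded below by
a slowly decaying function of the size or the width. They showed that
$2/d\le DRR(d)\le 27/\log d$ for large $d$, and expected the upper bound to
be nearer the truth. The lower bound $2/d$ holds for all $d\ge2$. Together
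with the work of Felsner and Massow~\cite{FM} on grids, it gave them
$DRR(3)=2/3$ and $1/2\le DRR(4)\le4/7$. They also proved that
$2/3\le WRR(3)\le5/6$, and conjectured that $WRR(3)=3/4$.

We know of no later improvement to these bounds. The closest work concerns
the bipartite analogue of Dilworth's theorem due to Fox~\cite{Fox}; see
also Fox and Pham~\cite{FP}. In particular, Fox, Pach and
T\'oth~\cite{FPT} showed that an $n$-element poset with at least
$\varepsilon n^2$ incomparable pairs contains two totally incomparable sets
of size $\Omega_\varepsilon(n/\log n)$. This gives a reversal ratio of
$\Omega_\varepsilon(1/\log^2n)$ for such posets.

In this paper, we determine the order of magnitude of all three functions
in~\eqref{eq:compare}, and the asymptotic value of the first. Our main
result (Theorems~\ref{thm:lower} and~\ref{thm:dim}) is that
\[
\frac{1-o(1)}{\log d}\le DRR(d)\le
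\frac{1}{1+\frac12+\dots+\frac1{d-1}},
\qquad\text{and so}\qquad DRR(d)\sim\frac1{\log d}.
\]
The upper bound holds for every $d\ge2$. It is exact for $d=2$ and $d=3$,
and it gives $DRR(4)\le6/11$. For size and width we obtain
(Corollary~\ref{cor:size})
\[
\frac{1-o(1)}{\log n}\le WRR(n)\le NRR(n)\le\frac{2.9}{\log n}
\]
for large $n$; we do not determine the best constant here. Finally, we show
that $WRR(3)=2/3$ (Corollary~\ref{cor:three}).

Our terminology is that of Trotter~\cite{Trotter}. For a linear extension
$L$ of an $n$-element poset, $L(x)\in\{1,\dots,n\}$ is the position of $x$,
and $L[s]$ is the set of the lowest $s$ elements. Every nested family of
downsets consists of initial segments of some linear extension. In
particular, there are downsets of all intermediate sizes between two nested
downsets. Writing $z_+=\max(z,0)$, we have
\begin{equation}\label{eq:foot}
\dist(L,M)=\sum_x\bigl|L[L(x)]\setminus M[M(x)]\bigr|
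\ge\sum_x\bigl(L(x)-M(x)\bigr)_+,
\end{equation}
which is one of the inequalities of Diaconis and Graham~\cite{DG}. Also,
for each integer $r\ge0$, double counting gives
\begin{equation}\label{eq:tail}
\sum_x\bigl(L(x)-M(x)-r\bigr)_+
=\sum_{s=0}^{n-r}\bigl|M[s]\setminus L[s+r]\bigr|.
\end{equation}

\section{A lower bound on the reversal ratio}\label{sec:lower}

In this section, we show that
$\inc(\mbf{P})\le(1+o(1))\led(\mbf{P})\log d$ whenever $\mbf{P}$ has
dimension at most $d$. We cut the positions $1,\dots,n$ into blocks, so
that a union or intersection of $k$ downsets changes size by about one
block at most. If $S_k$ is the sum of the squares of the block lengths, we
shall see that $S_k$ is at most about $\led(\mbf{P})\log k$, while
$\inc(\mbf{P})$ is at most about $S_k\log d/\log k$. The idea of following
the size of a downset through logarithmically many unions has a precedent
in the bipartite Dilworth theorems; compare~\cite[Section~2]{FP}.

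Both $\inc$ and $\led$ are additive over ordinal sums. So we assume
throughout this section that $\mbf{P}$ has $n\ge2$ elements, and that no
downset $G\ne\emptyset,X$ lies entirely below its complement. For such a
$G$, some maximal element $x$ of $G$ is then incomparable with some minimal
element $y$ of $X\setminus G$. Thus $(G\setminus\{x\})\cup\{y\}$ is a second
downset of the same size.

Our first lemma combines reversals that are available in different parts of
the poset. Some care is needed, because making one of them may destroy
others.

\begin{lem}\label{lem:glue}
  Let $G_1\subset\dots\subset G_m=X$ be downsets, and put
  $C_c=G_c\setminus G_{c-1}$ and $b_c=|C_c|$ for $2\le c\le m$. Suppose
  that for each such $c$ there is a downset $D_c$ with
  $C_c\subseteq D_c\subseteq G_c$ and $|G_c\setminus D_c|\ge b_c$. Then
  $\sum_{c=2}^mb_c^2\le4\led(\mbf{P})$.
\end{lem}

\begin{proof}
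  We construct downsets
  $X=E_m\supseteq E'_m\supseteq E_{m-1}\supseteq\dots\supseteq E_1$ with
  $E_c\subseteq G_c$, and we write $h_c=|G_c\setminus E_c|$. Suppose that
  $E_c$ is given, where $c\ge2$. The downset $E_c\cap D_c$ omits at least
  $\max(h_c,b_c)$ elements of $G_c$. So we may choose a downset $E'_c$
  between $E_c\cap D_c$ and $E_c$ that omits exactly this many. Set
  $E_{c-1}=E'_c\cap G_{c-1}$. Since $C_c\subseteq D_c$, we have
  $C_c\cap E'_c=C_c\cap E_c$. Hence $u_c=|C_c\setminus E_c|$ satisfies
  \[
  u_c\le\min(h_c,b_c)\qquad\text{and}\qquad h_{c-1}=\max(h_c,b_c)-u_c.
  \]

  Take a linear extension $L$ having every $G_c$ as an initial segment, and
  a linear extension $M$ having every $E'_c$ as an initial segment. They
  reverse all the $h_{c-1}(b_c-u_c)$ pairs in
  $(G_{c-1}\setminus E'_c)\times(C_c\cap E'_c)$. No pair arises for two
  values of $c$, as its higher element in $L$ belongs to $C_c$. Now
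  \[
  h_{c-1}(b_c-u_c)+\frac{h_c^2-h_{c-1}^2}2=
  \begin{cases}
    \frac12(b_c-u_c)^2+\frac12h_c^2&\text{if }h_c\le b_c,\\[2pt]
    b_c(h_c-u_c)+\frac12u_c^2&\text{if }h_c>b_c.
  \end{cases}
  \]
  In both cases this is at least
  $\frac12(b_c-u_c)^2+\frac12u_c^2\ge b_c^2/4$. Summing over $c$, and using
  $h_m=0$, we obtain $\dist(L,M)\ge\sum_cb_c^2/4$.
\end{proof}

For $0\le s\le n$, let $\Delta(s)$ be the maximum of $|D\setminus E|$ over
downsets $D$ and $E$ of size $s$. Then $\Delta(0)=\Delta(n)=0$, and
$\Delta(s)\ge1$ otherwise. Adding one element to each of $D$ and $E$, or
removing one from each, decreases $|D\setminus E|$ by at most $1$. Therefore
$|\Delta(s+1)-\Delta(s)|\le1$.

\begin{lem}\label{lem:delta}
  We have $\sum_s\Delta(s)\le10\led(\mbf{P})$. Moreover, if
  $0=t_0<\dots<t_m=n$ are integers and
  \[
  0\le e_j\le\min\bigl(t_j-t_{j-1},\,
  \max(\Delta(t_{j-1}),\Delta(t_j))\bigr)\qquad(1\le j\le m),
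  \]
  then $\sum_je_j^2\le20\led(\mbf{P})$.
\end{lem}

\begin{proof}
  Let $G_1$ be a downset of size $1$. Given $G_{c-1}\ne X$, choose a
  downset $D_c$ of size $|G_{c-1}|$ for which $b_c=|D_c\setminus G_{c-1}|$
  is as large as possible, and let $G_c=G_{c-1}\cup D_c$. Then $b_c\ge1$
  and $|G_c\setminus D_c|=b_c$, so Lemma~\ref{lem:glue} applies. If $D$ and
  $E$ are downsets of size $|G_{c-1}|$, then
  $|D\setminus E|\le|D\setminus G_{c-1}|+|G_{c-1}\setminus E|\le2b_c$. So
  the sum of $\Delta(s)$ over $|G_{c-1}|\le s<|G_c|$ is at most
  $2b_c^2+b_c^2/2$, and the first claim follows.

  For the second, extend $\Delta$ piecewise linearly to $[0,n]$. It is
  non-negative and $1$-Lipschitz, with integral $\sum_s\Delta(s)$. Its
  integral over $[t_{j-1},t_j]$ is at least $e_j^2/2$.
\end{proof}

We now define the blocks. Let $k\ge2$ and $0\le s\le u\le n$ be integers. We
call $(s,u)$ a \emph{$k$-jump} if there are downsets $D_1,\dots,D_k$, not
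necessarily distinct, such that either
\begin{itemize}
\item[(U)] each $D_i$ has size at most $s$, and their union has size at
  least $u$; or
\item[(I)] each $D_i$ has size at least $u$, and their intersection has
  size at most $s$.
\end{itemize}
For $0<s<n$, the pair $(s,s+1)$ is a $k$-jump of type~(U), because
$\Delta(s)\ge1$. The pair $(0,1)$ is one of type~(I), because
$\Delta(1)\ge1$.

The \emph{$k$-scale} of $\mbf{P}$ is the sequence $0=t_0<t_1<\dots<t_m=n$ in
which $t_{j+1}$ is the largest $u$ such that $(t_j,u)$ is a $k$-jump. We put
$t_j=0$ for $j<0$ and $t_j=n$ for $j>m$, and define
\[
b_j=t_j-t_{j-1},\qquad S_k=\sum_jb_j^2.
\]
To handle intersections, we also put $t_j^+=t_j+1$ for $0\le j<m$, and
$t_j^+=t_j$ for all other $j$. Thus $t_j\le t_j^+\le t_{j+1}$ for every $j$.

\begin{lem}\label{lem:iterate}
  Let $(t_j)$ be the $k$-scale, and let $j$ and $r\ge0$ be integers.
  \begin{itemize}
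  \item[(i)] A union of at most $k^r$ downsets, each of size at most $t_j$,
    has size at most $t_{j+r}$.
  \item[(ii)] An intersection of at most $k^r$ downsets, each of size at
    least $t_j^+$, has size at least $t^+_{j-r}$.
  \end{itemize}
\end{lem}

\begin{proof}
  Unions and intersections of downsets are downsets, so by induction it is
  enough to take $r=1$. Both statements are trivial unless $0<j<m$. In that
  range, (i) follows from the definition of $t_{j+1}$. If (ii) failed, then
  $(t_{j-1},t_j+1)$ would be a $k$-jump, contrary to the definition of
  $t_j$.
\end{proof}

If $(s,u)$ is a $2$-jump of type~(U), then enlarging both downsets to size
$s$ shows that $\Delta(s)\ge u-s$. If it is of type~(I), then shrinking both
to size $u$ shows that $\Delta(u)\ge u-s$. Lemma~\ref{lem:delta} therefore
gives
\begin{equation}\label{eq:S2}
S_2\le20\led(\mbf{P}).
\end{equation}

For large $k$ we need an asymptotically sharp version of~\eqref{eq:S2}. The
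constant comes from the next lemma, whose random linear extensions are built
as in min-wise hashing~\cite{BCFM}. For $k\ge8$, set
\[
\ell=\ell(k)=\frac{\log k+2\log\log k}{(1-2/\log k)^2}
=\log k+O(\log\log k).
\]

\begin{lem}\label{lem:cover}
  Let $k\ge8$, and let $\mbf{Q}$ be a poset on $N$ elements that is the
  union of $k$ downsets, each of size at most $\theta$. Then
  $\led(\mbf{Q})\ge N^2/\ell-N\theta$. The same holds with upsets in place
  of downsets.
\end{lem}

\begin{proof}
  By duality, we need only treat downsets $A_1,\dots,A_k$. For elements $x$
  and $y$, put $I_x=\{i:x\in A_i\}$, $a_x=|I_x|$ and $c_{xy}=|I_x\cap I_y|$.
  Choose a uniformly random permutation $\pi$ of $\{1,\dots,k\}$, and take a
  linear extension in which each $A_{\pi(1)}\cup\dots\cup A_{\pi(j)}$ is an
  initial segment. It puts $x$ below $y$ whenever the first index of
  $I_x\cup I_y$ to appear lies outside $I_y$. This has probability at least
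  $(a_x-c_{xy})/(a_x+a_y)$. So two independent linear extensions of this
  kind reverse $\{x,y\}$ with probability at least
  \[
  \frac{2(a_x-c_{xy})(a_y-c_{xy})}{(a_x+a_y)^2}\ge
  2\left(\frac{a_xa_y}{(a_x+a_y)^2}-\frac{c_{xy}}{a_x+a_y}\right).
  \]
  The last bracket is negative when $x=y$. Summing over all ordered pairs,
  we therefore have
  \[
  \led(\mbf{Q})\ge\sum_{x,y}\frac{a_xa_y}{(a_x+a_y)^2}
  -\sum_{x,y}\frac{c_{xy}}{a_x+a_y}.
  \]
  The second sum is at most $N\theta$, since
  $\sum_yc_{xy}=\sum_{i\in I_x}|A_i|\le a_x\theta$.

  The first sum equals $\int_0^\infty g(z)^2z\,dz$, where
  $g(z)=\sum_xa_xe^{-a_xz}$. Let $z_0=1/(k\log k)$ and $z_1=\log k$. As
  $1\le a_x\le k$,
  \[
  \int_{z_0}^{z_1}g(z)\,dz=\sum_x\bigl(e^{-a_xz_0}-e^{-a_xz_1}\bigr)
  \ge N\left(1-\frac2{\log k}\right).
  \]
  By the Cauchy--Schwarz inequality, the first sum is at least the square
  of this quantity divided by $\log(z_1/z_0)$, which is $N^2/\ell$.
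\end{proof}

We shall use a standard property of greedy covering. From a finite family of
sets $A_i$, choose $q$ members in turn, allowing repetition, so that each
covers as many new elements as possible. If $R$ is their union, then
\begin{equation}\label{eq:greedy}
|A_i\setminus R|\le|R|/q\qquad\text{for every }i,
\end{equation}
because each choice covered at least $|A_i\setminus R|$ new elements. If $q$
is at least the size of the family, then $R$ contains every $A_i$.

\begin{prop}\label{prop:Sk}
  For $k$ sufficiently large,
  \[
  S_k\le\left(1+O\left(\sqrt{\frac{\log\log k}{\log k}}\right)\right)
  \led(\mbf{P})\log k.
  \]
  The threshold for $k$ and the implied constant do not depend on
  $\mbf{P}$.
\end{prop}

\begin{proof}
  Let $p$ be the least integer with $q:=2^p-1\ge\ell^2$, so that
  $p=O(\log\log k)$. Fix a linear extension $L$. For $1\le j\le m$, let
  $W_j=L[t_j]\setminus L[t_{j-1}]$, and let $D_1,\dots,D_k$ witness the
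  $k$-jump $(s,u)=(t_{j-1},t_j)$. Put $A_i=W_j\cap D_i$ if the jump has
  type~(U), and $A_i=W_j\setminus D_i$ if it has type~(I). Let $R_j$ be the
  union of $q$ of the $A_i$, chosen greedily. We partition $W_j$ into $R_j$
  and the two sets
  \[
  E_j=W_j\setminus\bigcup_iA_i,\qquad
  Q_j=\Bigl(\bigcup_iA_i\Bigr)\setminus R_j,
  \]
  and estimate the three parts separately.

  We begin with $E_j$. In type~(U), the union of the $D_i$ contains a
  downset $D$ of size $u$, and $E_j\subseteq L[u]\setminus D$. In type~(I),
  their intersection lies in a downset $D$ of size $s$, and
  $E_j\subseteq D\setminus L[s]$. Thus
  $|E_j|\le\max(\Delta(s),\Delta(u))$, and Lemma~\ref{lem:delta} gives
  \[
  \sum_j|E_j|^2\le20\led(\mbf{P}).
  \]

  Next consider $R_j$, and let $(t'_h)$ be the $2$-scale. In type~(U), the
  set $L[s]$ and the $q$ chosen $D_i$ are $2^p$ downsets of size at most
  $s$, whose union has size at least $s+|R_j|$. If $t'_{h-1}\le s\le t'_h$,
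  then Lemma~\ref{lem:iterate}(i) shows that
  $[s,s+|R_j|]\subseteq[t'_{h-1},t'_{h+p}]$. In type~(I), the set $L[u]$ and
  the chosen $D_i$ are $2^p$ downsets of size at least $u$, whose
  intersection has size at most $u-|R_j|$. If $t'_h<u\le t'_{h+1}$, then
  Lemma~\ref{lem:iterate}(ii) shows that
  $[u-|R_j|,u]\subseteq[t'_{h-p},t'_{h+1}]$.

  In either case, $[t_{j-1},t_j]$ has a subinterval of length $|R_j|$ that
  the $2$-scale cuts into at most $p+1$ pieces. Taken over all $j$, these
  pieces have disjoint interiors, and each lies in one interval of the
  $2$-scale. So the squares of their lengths add up to at most $S_2$. By
  Cauchy--Schwarz and~\eqref{eq:S2},
  \[
  \sum_j|R_j|^2\le(p+1)S_2\le20(p+1)\led(\mbf{P}).
  \]

  Finally, the subposet $\mbf{Q}_j$ on $Q_j$ is the union of the $k$ sets
  $A_i\cap Q_j$. These are all downsets or all upsets of $\mbf{Q}_j$, and
  by~\eqref{eq:greedy} each has size at most $b_j/q$. Hence
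  $\led(\mbf{Q}_j)\ge|Q_j|^2/\ell-b_j^2/q$ by Lemma~\ref{lem:cover}. Any
  linear extensions of the $\mbf{Q}_j$ can be extended to the sets $W_j$ and
  then concatenated, so $\sum_j\led(\mbf{Q}_j)\le\led(\mbf{P})$. It follows
  that
  \[
  \sum_j|Q_j|^2\le\ell\led(\mbf{P})+S_k/\ell.
  \]

  Since $b_j=|E_j|+|R_j|+|Q_j|$, the triangle inequality for the Euclidean
  norm yields
  \[
  \sqrt{S_k}\le\bigl(\sqrt{20}+\sqrt{20(p+1)}+\sqrt\ell\bigr)
  \sqrt{\led(\mbf{P})}+\sqrt{S_k/\ell}.
  \]
  Rearranging and squaring gives the result.
\end{proof}

It remains to count the incomparable pairs. By Lemma~\ref{lem:iterate}, the
members of a realizer of size $d$ should move a typical element by at most
about $J=\log d/\log k$ blocks in either direction. This suggests that an
incomparable pair spans at most about $2J$ blocks. We save the factor of $2$
by showing that, for most pairs, the two displacements add up to at most
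$J+O(1)$.

\begin{prop}\label{prop:inc}
  Suppose that $\mbf{P}$ has dimension at most $d$. If $k$ and $J$ are
  positive integers with $k^J\ge d$ and $k\ge\max(J^2,J+2)$, then
  \[
  \inc(\mbf{P})\le(J+6)S_k+\led(\mbf{P}).
  \]
\end{prop}

\begin{proof}
  Let $L_1,\dots,L_d$ be a realizer and $(t_j)$ the $k$-scale. Put
  $b_j^+=t_j^+-t_{j-1}^+$. We have $b_0^+=1$ and $b_m^+=b_m-1$, and
  $b_j^+=b_j$ for all other $j$. Hence $\sum_j(b_j^+)^2\le S_k$.

  We first construct nested downsets $Y_j$, with $|Y_j|=t_j$, such that for
  all $i$ and $c$, and for $0\le r\le J$,
  \begin{equation}\label{eq:Y}
  \bigl|L_i[t_c]\setminus Y_{c+1+r}\bigr|\le b_{c+1+r}\,k^{-r}
  \qquad\text{and}\qquad L_i[t_c]\subseteq Y_{c+1+J}.
  \end{equation}
  Set $Y_j=\emptyset$ for $j\le0$, and suppose that $Y_{j-1}$ is given. For
  each $r\in\{0,\dots,J\}$, make $k^r$ greedy choices from the $d$ sets
  $L_i[t_{j-1-r}]\setminus Y_{j-1}$. Let $U_r$ be the union of the
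  corresponding initial segments $L_i[t_{j-1-r}]$. By
  Lemma~\ref{lem:iterate}(i), $|U_r|\le t_{j-1}$. Since $J+2\le k$, the same
  lemma shows that $Y_{j-1}\cup U_0\cup\dots\cup U_J$ has size at most
  $t_j$. Enlarge it to a downset $Y_j$ of size $t_j$. As
  $|U_r\setminus Y_{j-1}|\le b_j$, the first part of~\eqref{eq:Y} follows
  from~\eqref{eq:greedy}. The second part holds because $k^J\ge d$.

  Dually, we construct nested downsets $Z_j$, with $|Z_j|=t_j^+$, such that
  \begin{equation}\label{eq:Z}
  \bigl|Z_{c-1-r}\setminus L_i[t_c^+]\bigr|\le b^+_{c-r}\,k^{-r}
  \qquad\text{and}\qquad Z_{c-1-J}\subseteq L_i[t_c^+].
  \end{equation}
  Set $Z_j=X$ for $j\ge m$. Given $Z_{j+1}$, make $k^r$ greedy choices from
  the sets $Z_{j+1}\setminus L_i[t^+_{j+1+r}]$, and let $V_r$ be the
  intersection of the corresponding initial segments. By
  Lemma~\ref{lem:iterate}(ii), $|V_r|\ge t^+_{j+1}$, and so
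  $Z_{j+1}\cap V_0\cap\dots\cap V_J$ contains a downset $Z_j$ of size
  $t_j^+$. Now \eqref{eq:Z} follows as before.

  Let $M$ be a linear extension with the $Y_j$ as initial segments, and $M'$
  one with the $Z_j$ as initial segments. Define
  \[
  \alpha(x)=\min\{j:x\in Z_j\},\qquad\beta(y)=\min\{j:y\in Y_j\}.
  \]
  Write each incomparable pair as $(x,y)$ with $M(x)<M(y)$. Call it
  \emph{short} if $\beta(y)\le\alpha(x)+J+4$, and \emph{long} otherwise.

  Fix $x$ with $\alpha(x)=a$, so that $t_{a-1}\le M'(x)\le t_{a+1}$. The
  number of short pairs $(x,y)$ is at most
  \[
  \bigl(t_{a+J+4}-M(x)\bigr)_+\le
  (b_a+\dots+b_{a+J+4})+\bigl(M'(x)-M(x)\bigr)_+.
  \]
  There are $b_a^+$ elements $x$ with $\alpha(x)=a$. By Cauchy--Schwarz
  and~\eqref{eq:foot}, the total number of short pairs is at most
  $(J+5)S_k+\led(\mbf{P})$.

  Now let $(x,y)$ be long. Choose $i$ with $L_i(y)<L_i(x)$, and $c$ with
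  $t_{c-1}<L_i(y)\le t_c$. Then $y\in L_i[t_c]$ and
  $x\notin L_i[t^+_{c-1}]$. Put $r=\beta(y)-c-2$ and $r'=c-2-\alpha(x)$, so
  that
  \[
  y\in L_i[t_c]\setminus Y_{c+1+r}\qquad\text{and}\qquad
  x\in Z_{c-2-r'}\setminus L_i[t^+_{c-1}].
  \]
  The inclusions in~\eqref{eq:Y} and~\eqref{eq:Z} force $r,r'\le J-1$. Since
  the pair is long, $r+r'\ge J+1$, so both $r$ and $r'$ are positive. There
  are thus at most $J^2$ possibilities for $(r,r')$. For each of them, the
  number of long pairs is at most
  \[
  \sum_{i=1}^d\sum_cb_{c+1+r}\,b^+_{c-1-r'}\,k^{-r-r'}
  \le dk^{-J-1}S_k\le S_k/k.
  \]
  As $k\ge J^2$, there are at most $S_k$ long pairs.
\end{proof}

\begin{thm}\label{thm:lower}
  For $d$ sufficiently large, every finite poset $\mbf{P}$ of dimension at
  most $d$ satisfies
  \[
  \inc(\mbf{P})\le
  \left(1+O\left(\Bigl(\frac{\log\log d}{\log d}\Bigr)^{1/3}\right)\right)
  \led(\mbf{P})\log d,
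  \]
  where the implied constant is absolute. Consequently
  $DRR(d)\ge(1-o(1))/\log d$.
\end{thm}

\begin{proof}
  As explained above, we may assume that $\mbf{P}$ has at least two elements
  and is not an ordinal sum. Take
  \[
  k=\left\lceil\exp\bigl((\log d)^{2/3}(\log\log d)^{1/3}\bigr)\right\rceil,
  \qquad J=\lceil\log d/\log k\rceil.
  \]
  For large $d$, Propositions~\ref{prop:Sk} and~\ref{prop:inc} both apply,
  and they give
  \[
  \frac{\inc(\mbf{P})}{\led(\mbf{P})}\le(\log d+7\log k)
  \left(1+O\left(\sqrt{\frac{\log\log k}{\log k}}\right)\right)+1.
  \]
  Substituting the value of $k$ completes the proof.
\end{proof}

Using $DRR(d)\ge2/d$ for the remaining values of $d$, we find an absolute
constant $c>0$ such that $RR(\mbf{P})\ge c/\log\dim(\mbf{P})$ for every poset
that is not a chain. This answers the question of Brightwell and Keller.

\section{Posets of fixed size}\label{sec:size}

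In this section, we reduce the constant $27$ of~\cite{BK} to $2.9$. As
in~\cite{BK} and~\cite{Fox}, we stack copies of an expander, but we analyze
the resulting poset through its spectral gap.

Let $G$ be a connected graph on a set $V$ of $w$ vertices, with graph metric
$\rho$. For positive integers $k$ and $N$, let $\mbf{P}(G,k,N)$ be the poset
on $V\times\{1,\dots,N\}$ in which
\[
(u,a)\le(v,b)\quad\text{if and only if}\quad b-a\ge k\rho(u,v).
\]
It has $n=wN$ elements, and it is the union of the $w$ chains
$\{v\}\times\{1,\dots,N\}$. If $1\le\rho(u,v)=\delta\le N/k$, then the number
of incomparable pairs between the chains of $u$ and $v$ is
\begin{equation}\label{eq:pairs}
(2k\delta-1)N-k\delta(k\delta-1).
\end{equation}

The \emph{profile} of a downset is the function $f$ on $V$ that counts its
elements in each chain. It satisfies $|f(u)-f(v)|\le k$ for every edge $uv$.
Given linear extensions $L$ and $M$, let $f_x$ and $f'_x$ be the profiles of
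$L[L(x)-1]$ and $M[M(x)-1]$. Counting the elements reversed with each $x$, we
get
\begin{equation}\label{eq:profile}
2\dist(L,M)=\sum_x\sum_{v\in V}|f_x(v)-f'_x(v)|.
\end{equation}

\begin{prop}\label{prop:spectral}
  Let $G$ be a cubic graph on $w$ vertices whose adjacency matrix has second
  largest eigenvalue $\lambda<3$. Then, with $n=wN$,
  \[
  \led(\mbf{P}(G,1,N))\le wn\sqrt{3/(3-\lambda)}.
  \]
\end{prop}

\begin{proof}
  Means and variances below refer to the uniform distribution on $V$. We use
  the usual spectral bound for Lipschitz functions (see Alon and
  Milman~\cite{AM}): every profile $f$ satisfies
  \[
  (3-\lambda)\,w\Var f\le\sum_{uv\in E(G)}(f(u)-f(v))^2\le\frac{3w}2.
  \]
  Thus $\Var f\le\sigma^2$, where $\sigma^2=3/(2(3-\lambda))$.

  Let $L$ be a linear extension and $x=(v,a)$ an element. Let
  $g=f_x-(L(x)-1)/w$ be the profile $f_x$ minus its mean, and put
  \[
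  y_x=g(v)+\frac12-\frac1w=a-\frac12-\frac{L(x)}w.
  \]
  When $x$ is added to $L[L(x)-1]$, the centered profile changes from $g$ to
  $g+1_{\{v\}}-1/w$. Expanding, and using $\sum_ug(u)=0$, we find that the
  sum of the cubes of its values increases by
  \[
  3y_x^2-3\Var f_x+\frac14-\frac1{w^2}.
  \]
  The centered profiles of $\emptyset$ and $X$ both vanish, so these
  increments sum to zero. Hence $\sum_xy_x^2\le n\sigma^2$.

  Let $M$ be another linear extension, with corresponding numbers $y'_x$.
  The function $f_x-f'_x$ has mean $y'_x-y_x$ and variance at most
  $4\sigma^2$. Therefore
  \[
  \frac1w\sum_x\sum_v\bigl(f_x(v)-f'_x(v)\bigr)^2
  \le4n\sigma^2+\sum_x(y'_x-y_x)^2\le8n\sigma^2.
  \]
  By~\eqref{eq:profile} and Cauchy--Schwarz,
  $\dist(L,M)\le\sqrt2\,\sigma wn$, as claimed.
\end{proof}

\begin{cor}\label{cor:size}
  Let $\kappa=\sqrt3\,(1+\sqrt2)\log2=2.898\ldots$. As $n\to\infty$,
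  \[
  \frac{1-o(1)}{\log n}\le WRR(n)\le NRR(n)\le\frac{\kappa+o(1)}{\log n}.
  \]
\end{cor}

\begin{proof}
  The first two inequalities follow from Theorem~\ref{thm:lower}
  and~\eqref{eq:compare}. For the last, let $N=\lceil\log^2n\rceil$, and let
  $w$ be the largest even integer with $wN\le n$, so that
  $\log w\sim\log n$. Friedman's theorem~\cite{Friedman} (see
  also~\cite{Bordenave}) states that, for each $\varepsilon>0$, a random
  cubic graph on $w$ vertices has $\lambda\le2\sqrt2+\varepsilon$ with
  probability tending to $1$. So we may choose $G$ with
  $\lambda\le2\sqrt2+o(1)$. Proposition~\ref{prop:spectral} then gives
  \[
  \led(\mbf{P}(G,1,N))\le\bigl(\sqrt3\,(1+\sqrt2)+o(1)\bigr)w^2N.
  \]
  Put $\delta=\lfloor\log_2w-\log\log w\rfloor$. At most
  $3\cdot2^\delta=o(w)$ vertices are within distance $\delta$ of any given
  vertex. By~\eqref{eq:pairs}, each pair of vertices at greater distance
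  contributes at least $(2\delta-1)N-\delta^2$ incomparable pairs. Hence
  $\inc(\mbf{P}(G,1,N))\ge(1-o(1))w^2N\log_2w$, and the result follows.
\end{proof}

\section{Posets of fixed dimension}\label{sec:dim}

We now show that the constant in Theorem~\ref{thm:lower} cannot be improved.
Our examples are random subsets of $\R^d$, with the coordinatewise order.

Fix $d\ge2$ and $T>0$. Let $\xi=(\xi_1,\dots,\xi_d)$ have independent
coordinates with the Gumbel distribution $\Pr(\xi_i\le a)=\exp(-e^{-a})$.
Write $\mbf{1}=(1,\dots,1)$, and define a measure of total mass $T$ on $\R^d$
by
\[
\mu(A)=\int_0^T\Pr(\xi+t\mbf{1}\in A)\,dt.
\]
Let $\psi(z)=\log(1+e^z)$.

\begin{lem}\label{lem:gumbel}
  If $D$ and $E$ are closed downsets of $\R^d$, then
  \[
  \mu(D\setminus E)\le\psi\bigl(\mu(D)-\mu(E)\bigr).
  \]
\end{lem}

\begin{proof}
  Let $F_D(t)=\Pr(\xi+t\mbf{1}\in D)$ for $0\le t<T$. Extend $F_D$ by $1$
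  for $t<0$ and by $0$ for $t\ge T$; it is non-increasing. We first show
  that
  \begin{equation}\label{eq:power}
  F_D(t+r)\le F_D(t)^{e^r}\qquad(r\ge0).
  \end{equation}
  This is a continuous form of an inequality for monotone events familiar
  from~\cite{BT} and~\cite[Theorem~2.38]{Grimmett}. We may assume that
  $0\le t\le t+r<T$. Let $\gamma=e^r$, and let $\nu$ and $\nu'$ be the laws
  of $\xi_1+t$ and $\xi_1+t+r$. Then $\nu'(I)=\nu(I)^\gamma$ for every lower
  half-line $I$. For a non-increasing function $g\ge0$ on $\R$, Minkowski's
  inequality therefore gives
  \[
  \|g\|_{L^\gamma(\nu')}\le\int_0^\infty\nu'(g>s)^{1/\gamma}\,ds
  =\int_0^\infty\nu(g>s)\,ds=\|g\|_{L^1(\nu)}.
  \]
  Integrating out one variable preserves monotonicity in the others. So, by
  induction on $d$, the same inequality holds for the $d$-fold product
  measures and for every $g\ge0$ that is non-increasing in each variable.
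  Taking $g=1_D$ proves~\eqref{eq:power}.

  Next we compare $F_D$ with $F_D^*(t)=\exp(-e^{t-a_D})$, using the crossing
  argument of Karlin and Novikoff~\cite{KN}. Choose $a_D$ so that
  $\int_\R(F_D-F_D^*)=0$. The function $F_D^*$ satisfies~\eqref{eq:power}
  with equality. Hence, if $F_D\le F_D^*$ at some point, then the same is
  true at all later points. It follows that $F_D-F_D^*$ has non-positive
  integral over every upper half-line, and non-negative integral over every
  lower half-line. The same statements hold for $E$. Moreover
  \[
  a_D-a_E=\int_\R(F_D^*-F_E^*)=\int_\R(F_D-F_E)=\mu(D)-\mu(E).
  \]

  Harris's inequality~\cite{Harris} says that two decreasing events in a
  product of probability measures on $\R$ are non-negatively correlated. It
  gives the first inequality in
  \[
  \mu(D\setminus E)\le\int_\R F_D(1-F_E)\le\int_\R F_D^*(1-F_E)
  \le\int_\R F_D^*(1-F_E^*).
  \]
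  The other two hold because $1-F_E$ is a mixture of indicators of upper
  half-lines, and $F_D^*$ is a mixture of indicators of lower half-lines.
  Put $A=e^{-a_D}$ and $B=e^{-a_E}$, and substitute $z=e^t$. The last
  integral becomes
  \[
  \int_0^\infty\frac{e^{-Az}-e^{-(A+B)z}}z\,dz=\log\frac{A+B}A
  =\psi(a_D-a_E).\qedhere
  \]
\end{proof}

Let $\mbf{P}_n=\mbf{P}_{n,d,T}$ be the subposet of $\R^d$ formed by the first
$n$ of a sequence of independent points with distribution $\mu/T$. It has
dimension at most $d$.

\begin{prop}\label{prop:gumbel}
  With probability $1$, we have $\led(\mbf{P}_n)\le(1+o(1))n^2/T$ as
  $n\to\infty$.
\end{prop}

\begin{proof}
  Put $\lambda=n/T$. We recall the standard argument that, with probability
  $1$, every closed downset $D$ of $\R^d$ contains $\lambda\mu(D)+o(n)$ of
  the points, uniformly in $D$. Take a cube carrying all but $\varepsilon$
  of the measure, and divide it into $m^d$ equal half-open cells. The cells
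  fall into at most $dm^{d-1}$ lines parallel to $\mbf{1}$, and at most one
  cell on each line meets both $D$ and its complement. Since $\mu$ has
  bounded density, these cells have total measure $O(1/m)$. Apply the strong
  law of large numbers to each cell, and then let $m\to\infty$ and
  $\varepsilon\to0$.

  Each downset of $\mbf{P}_n$ is the trace of a closed downset of $\R^d$.
  Also $|D\setminus E|=|D\cup E|-|E|$, and $\psi$ is $1$-Lipschitz. So
  Lemma~\ref{lem:gumbel} gives
  \begin{equation}\label{eq:sample}
  |D\setminus E|\le\lambda\psi\left(\frac{|D|-|E|}\lambda\right)+o(n),
  \end{equation}
  uniformly over downsets $D$ and $E$ of $\mbf{P}_n$.

  Let $L$ and $M$ be linear extensions, and put $z_x=(L(x)-M(x))/\lambda$.
  By the equality in~\eqref{eq:foot},
  \[
  \dist(L,M)\le\lambda\sum_x\psi(z_x)+o(n^2).
  \]
  For real $r\ge0$, apply~\eqref{eq:tail} with $\lfloor\lambda r\rfloor$ in
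  place of $r$, and use~\eqref{eq:sample}. Doing the same with $L$ and $M$
  exchanged, we obtain, uniformly in $r$,
  \[
  \sum_x(|z_x|-r)_+\le2n\psi(-r)+o(n).
  \]
  The function $\psi''$ is even, positive and integrable, and
  \[
  \psi(z)=\log2+\frac z2+\int_0^\infty(|z|-r)_+\,\psi''(r)\,dr.
  \]
  Since $\sum_xz_x=0$, we conclude that
  \[
  \frac1n\sum_x\psi(z_x)\le\log2+2\int_0^\infty\psi(-r)\psi''(r)\,dr+o(1).
  \]
  With $p=1/(1+e^r)$, the integral is
  $-\int_0^{1/2}\log(1-p)\,dp=(1-\log2)/2$. So the right side is $1+o(1)$,
  and $\dist(L,M)\le\lambda n+o(n^2)$.
\end{proof}

\begin{thm}\label{thm:dim}
  Let $H_j=1+\frac12+\dots+\frac1j$. For every $d\ge2$, we have
  $DRR(d)\le1/H_{d-1}$. Consequently $DRR(d)\sim1/\log d$.
\end{thm}

\begin{proof}
  Two independent points with distribution $\mu/T$ have the form
  $\xi+\tau\mbf{1}$ and $\xi'+\tau'\mbf{1}$, with $\tau$ and $\tau'$ uniform
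  in $[0,T]$. Put $\eta_i=\xi_i-\xi'_i$. The points are incomparable exactly
  when $\min_i\eta_i<\tau'-\tau<\max_i\eta_i$. Let $p_T$ be the probability
  of this event. The density of $\tau'-\tau$ is $(1-|t|/T)_+/T$, so by
  monotone convergence and symmetry
  \[
  \lim_{T\to\infty}Tp_T
  =\mathbb{E}\bigl(\max_i\eta_i-\min_i\eta_i\bigr)=2\,\mathbb{E}\max_i\eta_i.
  \]
  The $\eta_i$ are independent, with distribution function $1/(1+e^{-a})$.
  Hence
  \[
  \mathbb{E}\max_i\eta_i=d\int_0^1p^{d-1}\log\frac p{1-p}\,dp
  =H_d-\frac1d=H_{d-1}.
  \]

  For fixed $T$, the random variable $\inc(\mbf{P}_n)/\binom n2$ has mean
  $p_T$ and variance $O(1/n)$. Together with Proposition~\ref{prop:gumbel},
  this shows that $DRR(d)\le2/(Tp_T)$. Letting $T\to\infty$ proves the first
  assertion, and the second follows from Theorem~\ref{thm:lower}.
\end{proof}

We do not know whether $DRR(d)=1/H_{d-1}$ for any $d\ge4$. In the first open
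case, the bounds are now $1/2\le DRR(4)\le6/11$.

\section{Posets of fixed width}\label{sec:width}

Corollary~\ref{cor:size} determines $WRR(w)$ up to a constant factor. For
$w=3$ we can find the exact value, by applying the construction of
Section~\ref{sec:size} to a triangle. Let $\mbf{T}_{k,N}=\mbf{P}(K_3,k,N)$.
This poset consists of three chains of $N$ elements, and elements of
different chains are comparable exactly when their heights differ by at least
$k$. It has width $3$. For $N\ge k$, equation~\eqref{eq:pairs} gives
\begin{equation}\label{eq:incT}
\inc(\mbf{T}_{k,N})=3(2k-1)N-3k(k-1).
\end{equation}

\begin{thm}\label{thm:three}
  For $N\ge k\ge1$, we have $\led(\mbf{T}_{k,N})\le4kN+k/3$.
\end{thm}

\begin{proof}
  Let $n=3N$. The three values of a profile differ by at most $k$, so each
  is within $2k/3$ of their mean. For a downset $D$ with profile $f$, define
  \[
  \alpha(D)=\max\left(\frac k3,\ \max_vf(v)-\frac{|D|}3\right).
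  \]
  Then $k/3\le\alpha(D)\le2k/3$, and for each $v$,
  \[
  \frac{|D|}3+\alpha(D)-k\le f(v)\le\frac{|D|}3+\alpha(D).
  \]

  Suppose that $D$ and $E$ are downsets with $|E|=|D|+2k$, and let $h$ be
  the profile of $D$ minus that of $E$. The values of $h$ sum to $-2k$ and
  differ by at most $2k$, so at most one of them is positive. Each is at
  most $\alpha(D)-\alpha(E)+k/3$, which is non-negative. Therefore
  \begin{equation}\label{eq:alpha}
  |D\setminus E|=\sum_vh(v)_+\le\alpha(D)-\alpha(E)+\frac k3.
  \end{equation}

  Now let $L$ and $M$ be linear extensions. For an element $x$, the function
  $f_x-f'_x$ in~\eqref{eq:profile} vanishes on the chain containing $x$. Its
  other two values $h_1$ and $h_2$ satisfy $h_1+h_2=L(x)-M(x)$ and
  $|h_1-h_2|\le2k$. Thus
  \[
  |h_1|+|h_2|=\max\bigl(|h_1+h_2|,|h_1-h_2|\bigr)
  \le2k+\bigl(|L(x)-M(x)|-2k\bigr)_+.
  \]
  Summing over $x$, and using~\eqref{eq:tail} and~\eqref{eq:alpha}, we
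  obtain
  \begin{align*}
  2\dist(L,M)&\le2kn+\sum_{s=0}^{n-2k}
  \Bigl(\bigl|M[s]\setminus L[s+2k]\bigr|
       +\bigl|L[s]\setminus M[s+2k]\bigr|\Bigr)\\
  &\le2kn+\frac{2k}3(n-2k+1)
   +\sum_{K\in\{L,M\}}\,\sum_{s=0}^{n-2k}
   \bigl(\alpha(K[s])-\alpha(K[s+2k])\bigr),
  \end{align*}
  where $K$ takes the two values $L$ and $M$ in turn. Each inner sum
  telescopes to $2k$ differences of values of $\alpha$, and so is at most
  $2k^2/3$. Hence $2\dist(L,M)\le8kn/3+2k/3$, as required.
\end{proof}

\begin{cor}\label{cor:three}
  $WRR(3)=2/3$.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:three} and~\eqref{eq:incT}, letting $N\to\infty$ gives
  $WRR(3)\le4k/(6k-3)$ for every $k$. So $WRR(3)\le2/3$. The reverse
  inequality is the bound $WRR(3)\ge DRR(3)\ge2/3$ of~\cite{BK}.
\end{proof}

The conjectured value $3/4$ already fails for $\mbf{T}_{5,N}$ with $N$ large,
since $20/27<3/4$. We now know that $WRR(w)=DRR(w)$ for $w\le3$, and that the
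two functions are within a factor of $2.9$ for all large $w$. The following
question remains open.

\begin{prob*}
  Do $WRR(n)\log n$ and $NRR(n)\log n$ converge as $n\to\infty$, and if so,
  to which values in $[1,\kappa]$?
\end{prob*}

\end{document}
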